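\documentclass[aps,prd]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\overline{r}}

\begin{document}

\title{Spherical collapse of a heat conducting ideal gas without horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that collapse without horizon occurs for matter whose equation of state and law of heat conduction are both fixed in advance. The matter is an ideal gas with $p=nT=w\rho$, conserved particle number and Israel--Stewart heat flow with conductivity proportional to $T^{-2}$. For every $0<w\le 2/3$ it forms radiating stars with a regular centre which obey all the energy conditions and contract to a point with no trapped sphere. The bound $2/3$ is sharp. The collapse develops from asymptotically flat data and ends in a strong, globally naked singularity.
\end{abstract}

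\maketitle

A star which loses heat as it contracts is described by a heat conducting interior joined to the Vaidya metric \cite{vaidya} through the conditions of Santos \cite{santos}. In the classical models of this kind a horizon eventually forms \cite{osk}. Banerjee, Chatterjee and Dadhich \cite{bcd} observed that a scale factor linear in time \cite{bdb} keeps the ratio of mass to radius constant, so that the boundary need never be trapped. Their matter variables are read off from a chosen metric, and no equation of state or law of conduction is imposed. The lack of an equation of state was noted for the higher dimensional version \cite{bc}, and again when the general time dependence was found \cite{pgl}. Causal temperature profiles have been computed on these metrics \cite{ng,pgl}, but the temperature so obtained is not tied to the density and pressure. Wagh et al.\ \cite{wagh} did combine $p=w\rho$ with a linear time dependence, though to our knowledge without a regular centre. Most recently Govender \cite{gov} showed that a separable model built on a static star admits a linear equation of state only for $w=-1/3$, and then does not collapse. These works leave open whether a regular star made of a definite material can collapse in the manner of \cite{bcd}. \\

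In this letter we prove that it can. We solve the Einstein equations together with the equation of state, the conservation of particles and the heat transport equation, given in (\ref{eos})--(\ref{coef}) below. The results are as follows.

(i) For every $0<w\le2/3$, and all values of the transport constants, there is a two parameter family of collapsing stars with an analytic centre, matched to the Vaidya metric without a surface layer. The density, pressure and temperature are positive and decrease outwards. The weak, strong and dominant energy conditions and the second law of thermodynamics hold. No sphere of symmetry is ever trapped, inside the star or outside it.

(ii) Each of these stars develops from asymptotically flat data of finite mass. It reaches, in finite time, a singularity which is globally naked and is strong in the sense of Tipler.

(iii) For $w>2/3$ every radiating star with isotropic pressure $p=w\rho$ violates the dominant energy condition.

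The range in (i) includes the gas of massless particles, $w=1/3$. For comparison, the self-similar perfect fluid naked singularities of \cite{op,ghj} require a very soft equation of state. \\

We use units with $8\pi G=1$ and write the separable shearfree metric of \cite{osk,bcd} as
\be
ds^2=-a^2(r)\,dt^2+R^2(t)\left[dr^2+S^2(r)\,d\Omega^2\right]. \label{metric}
\ee
The area radius is $\tr=RS$. A regular centre requires $S(0)=0$, $S'(0)=1$, $a(0)>0$ and $a'(0)=0$. The stress tensor is
\be
T^{\mu\nu}=(\rho+p)v^\mu v^\nu+p\,g^{\mu\nu}+q^\mu v^\nu+q^\nu v^\mu , \label{stress}
\ee
where $v^\mu$ is the comoving velocity and $q^\mu$ is $q$ times the outward unit radial vector. The fluid is an ideal gas of number density $n$ and temperature $T$,
\be
p=nT=w\rho,\qquad \nabla_\mu(nv^\mu)=0, \label{eos}
\ee
with entropy per particle $s=\ln(T^{1/w}/n)$. The heat flux obeys \cite{is,maartens}
\be
\tau h^\mu{}_\nu v^\lambda\nabla_\lambda q^\nu+q^\mu
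=-\kappa h^{\mu\nu}\left(\nabla_\nu T+Tv^\lambda\nabla_\lambda v_\nu\right)
-\frac{\epsilon}{2}\,\kappa T^2\,\nabla_\lambda\!\left(\frac{\tau v^\lambda}{\kappa T^2}\right)q^\mu , \label{heat}
\ee
where $h^{\mu\nu}=g^{\mu\nu}+v^\mu v^\nu$ and
\be
\kappa=\frac{\kappa_0}{T^2},\qquad \tau=\frac{\beta\kappa T}{p}, \label{coef}
\ee
with constants $\kappa_0>0$ and $\beta\ge0$. The choice $\epsilon=1$ is the Israel--Stewart equation for a nonviscous fluid, $\epsilon=0$ is its Maxwell--Cattaneo truncation, and $\beta=0$ is Eckart's law. We treat all three together. The form (\ref{coef}) is the one kinetic theory suggests for massless particles whose cross section grows as the square of the energy, as it does for a four-fermion interaction.

With dots and primes for derivatives in $t$ and $r$, the Einstein equations are
\begin{align}
R^2\rho&=\frac{3\dot R^2}{a^2}+\frac{1-S'^2}{S^2}-\frac{2S''}{S}, \label{E1}\\
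R^2p&=-\frac{2R\ddot R+\dot R^2}{a^2}+\frac{S'^2-1}{S^2}+\frac{2a'S'}{aS}, \label{E2}\\
R^2p&=-\frac{2R\ddot R+\dot R^2}{a^2}+\frac{a''}{a}+\frac{S''}{S}+\frac{a'S'}{aS}, \label{E3}\\
R^2q&=-\frac{2a'\dot R}{a^2}. \label{E4}
\end{align}
The mass function $m$ is defined by $1-2m/\tr=S'^2-S^2\dot R^2/a^2$. Outside the star we have
\be
ds^2=-\left(1-\frac{2M(u)}{\tr}\right)du^2-2\,du\,d\tr+\tr^2d\Omega^2 . \label{vaidya}
\ee
The two metrics join across the comoving surface $\Sigma$ at $r=r_0$, with continuous first and second fundamental forms, when on $\Sigma$ \cite{santos}
\be
\tr=RS,\qquad M=m,\qquad p=q,\qquad \frac{du}{dt}=\frac{a}{S'+S\dot R/a}>0 . \label{junction}
\ee

The equation of state leaves no freedom in $R$. By (\ref{E1}) and (\ref{E2}), the relation $p=w\rho$ separates. Together with $p=q$ at $r_0$ it gives
\be
2R\ddot R+(1+3w)\dot R^2=C_1,\qquad 2R\ddot R+\dot R^2-2a'(r_0)\dot R=C_2 ,
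\ee
with constants $C_1$, $C_2$. For $w>0$ the difference is a quadratic equation for $\dot R$ with constant coefficients, so $\dot R$ is constant. The static star assumed in \cite{gov} corresponds to $C_1=C_2=0$, which we do not impose. For collapse we may shift and rescale the coordinates so that
\be
R=-t,\qquad -\infty<t<0,\qquad a(0)=1 .
\ee
\\

{\bf The interior solution and the absence of horizon} \\

Let $0<w<1$, and introduce the constants
\be
k=\frac{1-w}{1+w},\qquad \gamma=1-k=\frac{2w}{1+w},\qquad c=3+\frac1w ,
\ee
which satisfy $\gamma c=2+2\gamma$. Define $Z(r)$ and $\psi(r)$ by
\be
\rho+p=\frac{4Z}{a^2R^2},\qquad p=\frac{2\gamma Z}{a^2R^2},\qquad q=\frac{2\gamma\psi}{a^2R^2},\qquad a'=\gamma\psi . \label{matter}
\ee
The radial component of $\nabla_\nu T^{\mu\nu}=0$ is
\be
R^2p'=-\frac{4(Z-1)a'}{a^3}, \label{euler}
\ee
and it integrates to
\be
Z=\frac1k+\left(Z_0-\frac1k\right)a^{-(1-w)/w}. \label{Z}
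\ee
The central value $Z_0>0$ is our first parameter. The combinations $\rho+3p$ and $\rho+p$ of the field equations now read
\be
(S^2a')'=\frac{\gamma cZS^2}{a},\qquad \left(\frac{S'}{a}\right)'=\frac{(1-2Z)S}{a^3}. \label{ode}
\ee
Conversely, suppose (\ref{Z}) and (\ref{ode}) hold with a regular centre. Differentiation, with the help of (\ref{euler}), shows that
\[
S'^2-1+\frac{2SS'a'}{a}-\frac{(1+2\gamma Z)S^2}{a^2}
\]
is constant. It vanishes at $r=0$, and this is (\ref{E2}). Equations (\ref{E1}) and (\ref{E3}) then follow from (\ref{ode}).

To start the solution, put $S=r\sigma$ and write (\ref{ode}) as
\begin{align*}
a(r)&=1+\int_0^r\frac{x\,dx}{\sigma^2(x)}\int_0^1y^2\Big[\frac{\gamma cZ\sigma^2}{a}\Big](xy)\,dy,\\
\sigma(r)&=\int_0^1a(ry)\left(1+\int_0^{ry}x\Big[\frac{(1-2Z)\sigma}{a^3}\Big](x)\,dx\right)dy .
\end{align*}
Consider even holomorphic functions on the disc $|r|<\delta$, real for real $r$, with $|a-1|\le1/8$ and $|\sigma-1|\le1/4$. Use the norm $\max(2\sup|a|,\sup|\sigma|)$. For small $\delta$ the right hand sides map this set into itself with Lipschitz constant $1/2+O(\delta^2)$. Hence each $Z_0$ gives a solution with an analytic centre. As long as $S>0$, (\ref{ode}) gives $a'>0$. So $Z$ moves monotonically from $Z_0$ towards $1/k$, and $\rho$, $p$ and $q$ are positive for $r>0$.

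We next set $X=aS'/S$ and use the optical distance $\eta=\int_0^r dr/a$. Equations (\ref{Z}) and (\ref{ode}) become
\be
Z_\eta=2\psi(1-kZ),\qquad \psi_\eta=cZ-2X\psi,\qquad X_\eta=1-X^2+2\gamma X\psi-2Z . \label{system}
\ee
At the centre $X\to\infty$, $\psi\to0$ and $X\psi\to cZ_0/3$. The definition of $m$ and equation (\ref{E2}) give the two identities
\be
1-\frac{2m}{\tr}=\frac{S^2}{a^2}(X^2-1),\qquad \frac{2m}{\tr}=\tr^2(qX-p). \label{two}
\ee
If $X=1$, the first gives $2m/\tr=1$, and the second then requires $q>p$. Therefore
\be
X>1\quad\hbox{and}\quad \frac{2m}{\tr}<1\qquad\hbox{on any ball about the centre in which } q\le p . \label{nohor}
\ee

We place the boundary $r_0$ at the first radius where $q=p$. Its existence is proved below. By (\ref{two}) and (\ref{nohor}) the mass at $r_0$ is positive and $du/dt>0$, so (\ref{junction}) can be satisfied. The ratio $2m/\tr$ does not depend on time, so it stays below a fixed number less than one throughout the star. Outside, at given $u$, it is smaller than its value on $\Sigma$. Thus no sphere of symmetry is trapped.

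This conclusion is forced on every star of the form (\ref{metric}) with $p=w\rho$, a regular centre, positive total mass and $\rho+p>2|q|$, even if it is cut at a later root of $q=p$. Indeed, positive mass gives $X(r_0)>1$, while (\ref{system}) gives $X_\eta=a^2R^2[q-(\rho+p)/2]<0$ wherever $X=1$. So $X>1$ throughout.
\\

{\bf Existence of the boundary} \\

Since $q/p=\psi/Z$, we must show that $\psi$ reaches $Z$. While $\psi<Z$, the derivative $a'$ is bounded, $S$ increases by (\ref{nohor}), and the second of equations (\ref{ode}) is linear in $S$ with locally bounded coefficients. The solution therefore cannot break down before $\psi=Z$.

Suppose, for a contradiction, that $\psi<Z$ for all $r>0$. Then $a$ grows at most linearly, so $\eta\to\infty$. Also $Z$ tends to a limit $\bar Z>0$. Let $\langle\,\cdot\,\rangle$ denote the mean over $[1,\eta]$, and let $\eta\to\infty$. From (\ref{system}),
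\be
(X+\gamma\psi)_\eta=1+2\gamma Z-X^2 .
\ee
As $X+\gamma\psi>0$, we get $\limsup\langle X^2\rangle\le1+2\gamma\bar Z$. As $\psi$ is bounded, its own equation gives $\langle X\psi\rangle\to c\bar Z/2$. The Schwarz inequality now yields
\be
\frac{c^2\bar Z^2}{4}\le(1+2\gamma\bar Z)\liminf\langle\psi^2\rangle . \label{schwarz}
\ee
In particular $\ln a=\gamma\int\psi\,d\eta$ diverges, so that $\bar Z=1/k$ by (\ref{Z}). Using $\psi<Z$ in (\ref{schwarz}) we find $c^2/4\le1+2\gamma/k$, which is $7w^2-2w-1\ge0$. Hence the boundary exists for every $Z_0>0$ whenever
\be
0<w<\frac{1+2\sqrt2}{7}=0.546\ldots \label{range}
\ee

For the rest of the range we take $1/2\le w\le2/3$ and $1\le Z_0\le1.01$, and keep the supposition $\psi<Z$. We have just seen that $Z$ then increases to $1/k\ge3$, so it can serve as the independent variable. Put
\[
\phi=\frac{\psi}{Z}<1,\qquad D=X\phi-\frac c3,\qquad Z_1=1+\frac{3w}{2}.
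\]
Then $D$ vanishes at the centre, and (\ref{system}) gives
\begin{align}
D_\eta&=-3XD+\phi\left[2(Z-1)D+\frac{2}{3w}(Z-Z_1)\right], \label{D}\\
\frac{d\psi^2}{dZ}&=\frac{Z\,(c/3-2D)}{1-kZ}. \label{psi2}
\end{align}
Where $D>0$ and $Z\le3$ we have $3X>c\ge9/2>2\phi(Z-1)$. At such points (\ref{D}) implies
\be
\frac{dD}{dZ}\le\frac{Z-Z_1}{3wZ(1-kZ)} . \label{Dbound}
\ee
We split the range of $w$ in two and use the following constants.
\[
\begin{array}{c|ccccc}
 & \;Z_-\; & \;Z_+\; & \;\mu\; & \;b\; & \;K\;\\ \hline
1/2\le w\le3/5\; & 1.75 & 2.3 & 1.25 & 14/9 & 4\\
3/5\le w\le2/3\; & 1.9 & 2.7 & 0.64 & 3/2 & 5
\end{array}
\]
In each row $Z_1\ge Z_-$, $c/3\ge b$ and $k\ge1/K$. On $[Z_-,Z_+]$ the denominator in (\ref{Dbound}) is at least $0.805$ in the first row, where $k\le1/3$, and at least $1.5795$ in the second, where $k\le1/4$. In both cases it exceeds $1/\mu$. Integrating (\ref{Dbound}) we obtain, for $Z\le Z_+$,
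\[
2D\le\mu\,[\max(Z-Z_-,0)]^2<b .
\]
We insert this in (\ref{psi2}), replace $k$ by $1/K$, and integrate from $Z_0$ to $Z_+$:
\be
\psi^2(Z_+)\ge bK\left[K\ln\frac{K-1}{K-Z_+}-(Z_+-1)\right]-\frac{\mu Z_+(Z_+-Z_-)^3}{3(1-Z_+/K)}-0.03 .
\ee
The last term allows for the lower limit being $Z_0$ instead of $1$. Since $\ln(30/17)>0.56798$ and $\ln(40/23)>0.55338$, the two rows give respectively
\[
\psi^2(Z_+)>6.04-0.38-0.03>2.3^2,\qquad \psi^2(Z_+)>8.00-0.65-0.03>2.7^2 .
\]
Both contradict $\psi<Z$.

So for every $0<w\le2/3$ there is an interval of values $Z_0\ge1$ for which the star has a finite radius. From now on $Z_0$ is such a value. Then $Z>1$ for $r>0$, and (\ref{euler}) shows that $p$ and $\rho$ decrease strictly outwards.
\\

{\bf Energy conditions and heat transport} \\

The dominant energy condition is equivalent to $T_{\mu\nu}l_1^\mu l_2^\nu\ge0$ for all future null vectors $l_1$, $l_2$. In the rest frame write $l_i=(1,{\bf e}_i)$ and ${\bf e}={\bf e}_1+{\bf e}_2$, so that ${\bf e}$ ranges over the ball $|{\bf e}|\le2$. Then
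\be
T_{\mu\nu}l_1^\mu l_2^\nu=\rho-p+\frac p2|{\bf e}|^2-q\,e_r\ \ge\ \rho-p-\frac{q^2}{2p},
\ee
with equality when ${\bf e}$ is radial and $e_r=q/p$. In our stars $0\le q\le p$, so the right hand side is at least $\rho-3p/2$. The dominant and weak conditions therefore hold for $w\le2/3$.

On the surface of any star with stress tensor (\ref{stress}) that radiates into the Vaidya metric we have $q=p>0$, and the value $\rho-3p/2$ is attained. This proves (iii), whether or not the motion is shearfree.

For an observer moving with speed $V<1$, the quantity that must be nonnegative for the strong condition is a positive multiple of
\[
\tfrac12(\rho+3p)-2qV_r+\tfrac12(\rho-p)V^2\ \ge\ \tfrac12(\rho-p)>0 .
\]
In the exterior all three conditions hold because $M$ decreases.

We still have to satisfy (\ref{eos}) and (\ref{heat}). Conservation of particles means that $nR^3$ is independent of time. Since $p\propto R^{-2}$, the gas law then forces $T\propto R$ on each shell. The general solution of (\ref{eos}) is thus
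\be
T=\frac{\kappa_0R}{aW(r)},\qquad n=\frac{2\gamma ZW}{\kappa_0\,aR^3}, \label{Tn}
\ee
with $W>0$. Along the flow $q\propto R^{-2}$ and $R^3\tau/(\kappa T^2)\propto R^4$. The only nontrivial component of (\ref{heat}) is therefore
\be
q\left[1+\frac{2(1-\epsilon)\tau}{aR}\right]=-\frac{\kappa\,(aT)'}{aR}.
\ee
With the coefficients (\ref{coef}) the time drops out of this equation, and it becomes linear:
\be
W'=\frac{2a'}{a^3}+\frac{2(1-\epsilon)\beta\,a'}{\gamma Za}\,W . \label{W}
\ee
Its coefficients are analytic, odd in $r$ and nonnegative on $[0,r_0]$. Any central value $W_0>0$, our second parameter, gives a solution that is even, positive and increasing. Hence $n$ and $T$ are regular and positive, and $T$ decreases outwards. In the Israel--Stewart case the two relaxation terms cancel, and for every $\beta$ we have simply
\be
T=\frac{\kappa_0\,a\,|t|}{(1+W_0)a^2-1}.
\ee

The entropy current is $[ns-\tau q^2/(2\kappa T^2)]v^\mu+q^\mu/T$. The term quadratic in $q$ varies as $R^{-3}$ and so has no divergence. By the Gibbs relation and conservation of energy, the divergence of the remainder is $-q(aT)'/(aRT^2)$. This is nonnegative because $W$ increases. The proof of (i) is complete.

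Since $q=p$ at the surface, we should check that the transport law remains causal at such a large flux. We do so for radial signals, following Hiscock and Lindblom \cite{hl}. Let a characteristic move with speed $x$ relative to the fluid. Let $N$, $P$, $pQ$ and $U$ be the jumps across it of the normal derivatives of $\ln n$, $\ln p$, $q$ and the radial velocity. With $h=1+1/w$ and $\phi=q/p\in[0,1]$, the conservation laws and (\ref{heat}) give
\begin{gather*}
xN=U,\qquad x(P/w+2\phi U)=hU+Q,\qquad x(hU+Q)=P+2\phi U,\\
x(\beta Q+U)=P-N+\tfrac12\epsilon\beta\phi\,[U+x(2P-N)] .
\end{gather*}
Up to sign, the determinant of this system is the quartic
\begin{align}
F(x)&=\beta x^2H(x)-2\phi x(1-x^2)-(1+x^2)(1-x^2/w),\\
H(x)&=h(1-x^2/w)+2\phi x(1/w-1)-2\epsilon\phi^2(1-x^2). \nonumber
\end{align}
We have $F(0)=-1$. Also $F(\pm1)=-(1/w-1)[\beta(h\mp2\phi)-2]$, which is negative once $\beta(1/w-1)>2$. Since $H(0)\ge1/w-1>0$, there is an $x_0\in(0,1)$ such that $H(\pm x_0)$ has a positive lower bound independent of $\phi$. So $F(\pm x_0)>0$ for all $\beta$ above a threshold depending only on $w$. The four speeds are then real, distinct and less than that of light everywhere in the star.

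For $w=1/3$ and $\epsilon=0$ the kinetic theory value $\beta=5/4$ is enough, because then $F(\pm\sqrt{2/7})=1/49$. For $w=1/3$ and $\epsilon=1$ that value is known to fail at large flux \cite{hl}, but any $\beta\ge20$ will do. To see this take $x_0=1/5$. As $F$ is concave in $\phi$, only $\phi=0$ and $\phi=1$ need be checked, and the least of the resulting values at $\beta=20$ is $0.1088$.
\\

{\bf The nature of the singularity} \\

Let $\chi\in(0,1)$ and $X_\Sigma>1$ be the boundary values of $2m/\tr$ and $X$. By (\ref{junction}) we may take $u$ on $\Sigma$ to be a positive constant multiple of $t$. Using (\ref{two}) we find
\be
M=-Lu,\qquad L=\frac{\chi(1-\chi)}{2(X_\Sigma+1)}<\frac1{16}.
\ee
The star thus shines with constant luminosity until its mass is exhausted at $u=0$.

The unbounded mass in the remote past is easily removed. Take a slice $t=t_1<0$ of the star. Continue it outwards as a spacelike hypersurface on which $u+\tr$ is constant at large $\tr$; such a surface is spacelike for any $M\ge0$. For the values of $u$ met in this distant part, replace $-Lu$ by a smooth nonincreasing function $M(u)\le-Lu$ which is constant for large $-u$. Only radiation emitted before $t_1$ is altered, so the future of the slice is still an exact solution obeying the energy conditions. The data on the slice are smooth apart from the jump of the matter variables at $\Sigma$. They contain no trapped sphere and are exactly Schwarzschild outside a compact set.

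The central density grows as $t^{-2}$, and $t$ is proper time at the centre. A radial light ray leaving the centre at time $t$ reaches $\Sigma$ at the time $te^{-\eta(r_0)}<0$ and goes on to infinity at constant $u<0$. Rays from all other events escape in the same way, so there is no event horizon. A distant observer sees the whole history of the centre, with constant redshift, before the finite retarded time $u=0$.

At fixed $\tr>0$ the exterior curvature, which is of order $M/\tr^3$ and $L/\tr^2$, stays bounded as $u\to0$. The metric (\ref{vaidya}) continues to flat space on putting $M=0$ for $u>0$. The cone $u=0$ is then a Cauchy horizon whose generators run from the singularity to null infinity. The singularity is therefore globally naked.

A singularity is strong along a timelike geodesic, in the sense of Tipler \cite{tipler}, if the volumes spanned by Jacobi fields orthogonal to the geodesic are crushed to zero. The central world line is a geodesic. By isotropy each component of such a Jacobi field obeys
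\be
\ddot J=-\frac{\rho+3p}{6}\,J=-\frac{\lambda}{t^2}\,J,\qquad \lambda=\frac{\gamma cZ_0}{3}>0 .
\ee
The solutions are combinations of $|t|^{1/2\pm\sqrt{1/4-\lambda}}$, with a logarithm when $\lambda=1/4$, and all of them tend to zero. This completes the proof of (ii). The same calculation applies to the model of \cite{bcd}, with $\lambda=2\xi_0/C^2$ in the notation of that paper. Its singularity was called weak there because the curvature grows more slowly than $|t|^{-3}$, but by Tipler's criterion it too is strong. \\

We have taken (\ref{eos})--(\ref{coef}) as the definition of the matter. The gas has no rest mass, and by (\ref{Tn}) it cools while it is compressed, so a real gas would eventually depart from this model. We have not examined nonradial characteristics or the stability of the solutions. Within the model, heat conduction carries energy out of every shell fast enough to prevent trapping. It does so over the whole range of positive $w$ that the dominant energy condition allows for a radiating star.

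\end{document}
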